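\documentclass[aps,pra,amsmath,amssymb]{revtex4}

\begin{document}

\title{Asymptotically Exact Free Energy of a Quantum Droplet at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Bose-Bose mixture just beyond its mean-field collapse threshold is predicted to form a liquid stabilized by quantum fluctuations. The underlying Bogoliubov spectrum is complex, and the existing extensions to finite temperature repair it in different ways. We derive the free energy of this liquid and of its finite droplets from the many-body Hamiltonian, for arbitrary masses, any ratio of the intraspecies couplings, and any temperature on the scale of the interaction energy. For weak finite-range pair potentials we prove matching upper and lower bounds. They give a real and explicit density functional, which contains Petrov's as its zero-temperature, short-range limit. In this regime the liquid coexists with its vapor at every temperature, and moderate heating makes it denser. An isolated droplet of any size, brought to equilibrium in a large box, ends up at a temperature which vanishes with the size of the box.
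\end{abstract}

\maketitle

Near its collapse threshold a condensed Bose-Bose mixture with equal masses $m$ has, according to Petrov \cite{Petrov}, the ground state energy density
\begin{equation}\label{Petrov}
E/V=\delta g\,n_1n_2+\frac{8m^{3/2}}{15\pi^2}(g_{11}n_1+g_{22}n_2)^{5/2}.
\end{equation}
Here $g_{ss'}$ are the coupling constants, $\delta g=g_{12}+\sqrt{g_{11}g_{22}}$, the densities are locked at $n_2/n_1=\sqrt{g_{11}/g_{22}}$, and $\hbar=k_B=1$. For $\delta g<0$ the second term, the Lee-Huang-Yang (LHY) energy \cite{LHY}, arrests the collapse and produces self-bound droplets, which have been observed \cite{Exp}. Equation~(\ref{Petrov}) is obtained by arguing that the complex long-wave Bogoliubov modes matter little. At finite temperature, however, the long-wave modes are the most populated ones. They have been replaced by phonons with a real velocity \cite{Ota}, or removed by a pairing ansatz which opens a gap in one branch \cite{Wang}. Both approaches find that heating destroys the zero-pressure liquid. Approximate theories of finite droplets are given in Refs.~\cite{Finite}. Path-integral Monte Carlo calculations \cite{Spada} show that the liquid coexists with a vapor (see also \cite{Son}), and their authors point out that a well-founded theory of the liquid side is missing.

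The rigorous literature on the LHY term includes the energy \cite{GS,FS} and the free energy \cite{HHNST} of a repulsive scalar gas and the energy of a repulsive miscible mixture \cite{Olivieri}. The closest precedent for binding by the Bogoliubov energy is Dyson's formula for the two-component charged Bose gas, proved by Lieb and Solovej \cite{LS}. It concerns the ground state of a system which has no thermodynamic limit. We know of no rigorous result on the free energy of a mixture with $\delta g<0$.

In this Letter we obtain this free energy, for the bulk and for finite droplets, in a limit where the theory becomes exact. We assume neither condensation, nor a local density approximation, nor any form of the spectrum. Several tools are borrowed. The separation into a correlation scale and a droplet scale follows Ref.~\cite{LS}, Neumann cells were used for the free energy in Ref.~\cite{HHNST}, and the map to the Fock space of excitations and the cutoff on their number come from Ref.~\cite{LNSS}. The new task is to keep, in one estimate, the entropy, the sharp gradient energy, and a nonconvex equation of state.

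Let us consider bosons of species $s=1,2$ with masses $m_s$, kinetic energy $K$, and Hamiltonian
\begin{equation}\label{H}
H=K+\sum_{i<j}\Bigl(\frac{e_{s(i)}e_{s(j)}}{\rho}+\frac{\gamma}{\rho^2}\Bigr)v({\bf r}_i-{\bf r}_j).
\end{equation}
The constants $e_1>0>e_2$ and $\gamma>0$ are fixed and $\rho$ is large. The shape of the potential is a convolution, $v=u*u$. The function $u\ge0$ is smooth, spherically symmetric, and zero for $r\ge b$, with $u(0)>0$ and $\int u=1$. Its Fourier transform satisfies $0\le\hat v=\hat u^2\le1$. With $t_s=k^2/2m_s$ and $\int_k=\int d^3k/(2\pi)^3$ the Born series gives
\begin{equation}
g_{ss'}=\frac{e_se_{s'}}{\rho}+\frac{\gamma-\beta_{ss'}}{\rho^2}+O(\rho^{-3}),\qquad \beta_{ss'}=e_s^2e_{s'}^2\int_k\frac{\hat v^2}{t_s+t_{s'}}.
\end{equation}
We define the locked fractions $x_s$ by $x_1+x_2=1$ and $e_1x_1+e_2x_2=0$, and set $\bar g=\sum_se_s^2x_s$, $1/m_*=\sum_sx_s/m_s$, and
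\begin{equation}
\delta=\gamma-\sum_{ss'}x_sx_{s'}\beta_{ss'}=\lim_{\rho\to\infty}2x_1x_2\rho^2\,\delta g .
\end{equation}
Mean-field collapse thus corresponds to $\delta<0$. From now on the physical densities are written as $\rho n_s$. The interaction energy per atom and the healing length are then of order one, the gas parameter is of order $\rho^{-2}$, and $\delta g/g\sim1/\rho$. This is the relation between the two small parameters which holds in the liquid (\ref{Petrov}).

Let $E_\pm^2$ be the eigenvalues of the positive $2\times2$ matrix $t_s^2\delta_{ss'}+2\hat v\,e_se_{s'}\sqrt{n_sn_{s'}t_st_{s'}}$. The corresponding Bogoliubov free energy density is
\begin{eqnarray}
{\cal B}_T(n_1,n_2)&=&\int_k\Bigl[\frac{E_++E_--t_1-t_2}{2}+T\sum_\pm\ln(1-e^{-E_\pm/T})\Bigr]\nonumber\\
&=&-p_T+\frac T2\sum_\omega\int_k\ln(1+\hat v\chi),\qquad \chi=\sum_s\frac{2e_s^2n_st_s}{\omega^2+t_s^2},\label{B}
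\end{eqnarray}
where $\omega\in2\pi T{\mathbb Z}$ and $p_T=\zeta(5/2)T^{5/2}\sum_s(m_s/2\pi)^{3/2}$ is the pressure of the saturated ideal mixture. The two forms agree because $\prod_\pm(\omega^2+E_\pm^2)=(1+\hat v\chi)\prod_s(\omega^2+t_s^2)$. We introduce
\begin{equation}\label{f}
f_T(n)=\frac\gamma2n^2+{\cal B}_T(x_1n,x_2n)-\frac{v(0)}{2}\bar g n,\qquad
{\cal F}_T[\phi]=\int\Bigl[\frac{|\nabla\phi|^2}{2m_*}+f_T(\phi^2)\Bigr].
\end{equation}

Our main result is the following. Fix $T\ge0$, $L>0$, and ${\cal N}>0$. Place $N_s=\lfloor x_s{\cal N}\rho^{5/2}\rfloor$ atoms in a periodic cube of side $L\rho^{1/2}$, and let $F=-T\ln{\rm Tr}\,e^{-H/T}$ be their exact canonical free energy (the ground state energy if $T=0$). Then
\begin{equation}\label{Main}
\lim_{\rho\to\infty}\rho^{-3/2}F=\min\Bigl\{{\cal F}_T[\phi]:\ \phi\ge0,\ \int\phi^2={\cal N}\Bigr\},
\end{equation}
where $\phi$ lives on the periodic cube of side $L$. Moreover, let $\nu_s$ be the measure which puts weight $\rho^{-5/2}$ at each rescaled position ${\bf r}_i/\sqrt\rho$ of an atom of species $s$. In the Gibbs state the mean distance of $(\nu_1,\nu_2)$ from the set of minimizing profiles $(x_1\phi^2,x_2\phi^2)$ tends to zero, in any metric for weak convergence. Both statements remain true if the temperature depends on $\rho$ and tends to $T$. Finally, if the volume $V$ is sent to infinity first, at densities $\rho x_sn$ with $n>0$, then
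\begin{equation}\label{Bulk}
\lim_{\rho\to\infty}\ \lim_{V\to\infty}F/V=f_T^{**}(n),
\end{equation}
where $f_T^{**}$ is the convex envelope of $f_T$. The inner limit may be read as either an upper or a lower limit.

The reason why no complex frequency appears is that $H$ is, up to a constant, a sum of squares. With $Q({\bf r})=\sum_ie_{s(i)}u({\bf r}-{\bf r}_i)$ and $D({\bf r})=\sum_iu({\bf r}-{\bf r}_i)$ we have
\begin{equation}\label{Squares}
H'\equiv H+\frac{v(0)}2\sum_s\Bigl(\frac{e_s^2}{\rho}+\frac{\gamma}{\rho^2}\Bigr)N_s=K+\int\frac{Q^2}{2\rho}+\int\frac{\gamma D^2}{2\rho^2}.
\end{equation}
The squares can be linearized in cells which are much larger than the healing length but much smaller than $\sqrt\rho$, the wavelength of the unstable modes. The instability survives only as the nonconvexity of $f_T$.

We now prove Eqs.~(\ref{Main}) and (\ref{Bulk}), first for fixed $T>0$. The constant in Eq.~(\ref{Squares}) accounts for the last term of $f_T$, so we work with $H'$ and with $\bar f(n)=\gamma n^2/2+{\cal B}_T(x_1n,x_2n)$. We write $\varepsilon=\rho^{-1/2}$, $|O|^2=O^\dagger O$, and $F[O]=-T\ln{\rm Tr}\,e^{-O/T}$. The letters $c$ and $C$ denote positive constants independent of $\rho$.

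The first step is a lower bound for one cell. Let $B$ be a cube of side $\ell$, with $\ell/\ln\rho\to1$, and let $B^\circ$ consist of its points farther than $b$ from the boundary. Suppose that $B$ holds $M_s=\rho n_s\ell^3$ atoms, and put $n=n_1+n_2$ and $q=e_1n_1+e_2n_2$. For a real vector field with $|{\bf X}|\le C\varepsilon$ consider the quadratic form, with no boundary condition,
\begin{equation}\label{HB}
H_B=\sum_s\int_B\frac{|(\nabla+{\bf X})\psi_s|^2}{2m_s}+\int_{B^\circ}\frac{Q^2}{2\rho}+\int_B\frac{\gamma D^2}{2\rho^2},
\end{equation}
where $Q$ and $D$ count only the atoms in $B$. We claim that
\begin{equation}\label{Crude}
F[H_B]\ge\ell^3(cn^2-C)
\end{equation}
for all $M_s$, and that along any sequence with convergent $n_1$ and $n_2$
\begin{equation}\label{Cell}
\liminf_{\rho\to\infty}\frac{F[H_B]}{\ell^3}\ge
\begin{cases}\bar f(\lim n)&\text{if }\lim q=0,\\ +\infty&\text{otherwise.}\end{cases}
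\end{equation}

To see Eq.~(\ref{Crude}), divide $B$ into cubes of a fixed small size, such that $u({\bf r}-{\bf r}')\ge c$ for any two points of one cube. The Cauchy-Schwarz inequality then gives $\int_BD^2\ge c\rho^2n^2\ell^3$. Since also $|(\nabla+{\bf X})\psi|^2\ge|\nabla\psi|^2/2-C\varepsilon^2|\psi|^2$, we obtain
\begin{equation}\label{Crude2}
H_B\ge K/2+\ell^3(cn^2-C),
\end{equation}
with $K$ the Neumann kinetic energy. For any atom numbers the ideal-gas partition function is at most $\prod_{s,k\ne0}(1-e^{-t_s/T})^{-1}\le e^{C\ell^3}$, which proves Eq.~(\ref{Crude}). The same bound at temperature $2T$ shows that the levels of $H_B$ above any $E$ contribute at most
\begin{equation}\label{Tail}
e^{C\ell^3-E/2T}
\end{equation}
to the partition function. In addition, the number $N_+$ of atoms outside the constant orbital obeys $N_+\le C\ell^2K\le C\ell^2(H_B+\ell^3)$.

Let $n$ now be bounded. We identify the states of the cell with the subspace $N_{+,s}\le M_s$ of the Fock space built on the functions with zero mean \cite{LNSS}. The annihilation operator of the constant orbital becomes $\sqrt{M_s-N_{+,s}}$, which differs from $\sqrt{M_s}$ by at most $\sqrt{N_+}$. Let $\psi_s'$ be the field without its zero mode. For ${\bf r}\in B^\circ$ it follows that
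\begin{equation}\label{Expand}
\sum_{i\in s}u({\bf r}-{\bf r}_i)=\rho n_s+\sqrt{\rho n_s}\,[u*(\psi_s'+\psi_s'^\dagger)]({\bf r})+R,\qquad\|R\Psi\|\le C\|(N_++1)\Psi\|.
\end{equation}
The remainder $R$ contains the error just mentioned and the term quadratic in $\psi'_s$. It changes $N_+$ by at most one. Because $N_+\le C\rho\ell^3$, Eq.~(\ref{Expand}) implies $(Q-\rho q)^2\le C\rho\ell^3(N_++1)$. Integrating over $B^\circ$ we find $\rho\ell^3q^2\le C\ell^8(H_B+\ell^3)$. If $\lim q\ne0$, all levels therefore lie above $c\rho/\ell^5$, and the bound (\ref{Tail}) gives the second line of Eq.~(\ref{Cell}).

For the first line we write $H_B\ge A^\dagger A$, where $A$ is the column of operators
\[
\frac{(\nabla+{\bf X})\psi_s({\bf r})}{\sqrt{2m_s}}\quad({\bf r}\in B),\qquad
\frac{Q({\bf r})}{\sqrt{2\rho}},\quad\sqrt{\frac\gamma2}\,\frac{D({\bf r})}{\rho}\quad({\bf r}\in B^\circ).
\]
Its linearization $A_0$, defined on the whole Fock space, has the components
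\[
\frac{\nabla\psi'_s+{\bf X}\sqrt{\rho n_s}}{\sqrt{2m_s}},\qquad
\frac{\sqrt\rho\,q+u*\Phi}{\sqrt2},\qquad\sqrt{\frac\gamma2}\,n,
\]
with $\Phi=\sum_se_s\sqrt{n_s}(\psi'_s+\psi_s'^\dagger)$. By Eq.~(\ref{Expand}), $\|(A-A_0)\Psi\|\le C\varepsilon\ell^{3/2}\|(N_++1)\Psi\|$. Let $\eta(N_+)$ equal one for $N_+\le M$, vanish for $N_+\ge2M$, and be linear in between, with $M=\rho^{1/3}$. We move this cutoff to the left of $A_0$. It passes through $\nabla\psi_s'$ exactly, becoming $\eta(N_++1)$, and the same shift in the term with ${\bf X}$ costs $C\ell^{3/2}/M$ in norm. It commutes with the numbers in the other two components, and its commutator with $u*\Phi$ costs $C\ell^{3/2}M^{-1/2}$. Once the cutoff stands on the left, replacing $A_0$ by $A$ costs $C\varepsilon\ell^{3/2}M$. Hence
\begin{equation}\label{Compare}
\|A_0\eta\Psi\|\le\|A\Psi\|+C\ell^{3/2}\rho^{-1/6}\|\Psi\|.
\end{equation}
On the span of the levels of $H_B$ below $\ell^4$ we have $\langle N_+\rangle\le C\ell^6$, so that $\|\eta\Psi\|^2\ge(1-C\ell^6/M)\|\Psi\|^2$. By the min-max principle each of these levels is at least the corresponding level of $A_0^\dagger A_0$ minus $o(1)$. The higher levels are controlled by the bound (\ref{Tail}), and thus
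\begin{equation}
F[H_B]\ge\min\{F[A_0^\dagger A_0],\ \ell^4/2-C\ell^3\}-C.
\end{equation}

The operator $A_0^\dagger A_0$ is quadratic. A unitary displacement of the fields to its classical minimum removes the linear terms. It leaves a constant, not smaller than $\gamma n^2|B^\circ|/2$, plus
\[
H_2=K+\frac12\int_{B^\circ}(u*\Phi)^2\equiv K+\frac12(\Phi,W\Phi).
\]
The Gaussian functional integral gives
\begin{equation}\label{Det}
F[H_2]=F[K]+\frac T2\sum_\omega{\rm Tr}\ln(1+\chi^{1/2}W\chi^{1/2}),
\end{equation}
where $k^2$ in $\chi$ now stands for the Neumann Laplacian without its zero mode. By the method of images, convolution with $u$ acts as $\hat u(k)$ at points of $B^\circ$. Therefore $W=\hat v-W'$ with $W'=\hat u\,1_{B\setminus B^\circ}\hat u\ge0$. For positive operators ${\rm Tr}\ln(1+O+O')\le{\rm Tr}\ln(1+O)+{\rm Tr}\,O'$. Replacing $W$ by $\hat v$ thus raises Eq.~(\ref{Det}) by at most
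\begin{equation}\label{Layer}
\frac12\sum_se_s^2n_s{\rm Tr}\,W'\coth\frac{t_s}{2T}\le\frac{C\ell^2}{\ell^3}\sum_{k\ne0}\hat v(k)(1+k^{-2})\le C\ell^2 .
\end{equation}
Here we have used that the eigenfunctions are bounded by $(2/\ell)^{3/2}$. For $W=\hat v$, Eq.~(\ref{Det}) is $\ell^3$ times a Riemann sum for ${\cal B}_T(n_1,n_2)$. Its integrand decays rapidly and has only a logarithmic singularity at $k=0$, so the sum converges, uniformly for bounded $n_s$. This completes the proof of Eq.~(\ref{Cell}).

Let us now tile the system with such cells and let their occupations be arbitrary. We keep $Q^2$ only in the cores $B^\circ$, which do not feel atoms in other cells. In $D\ge0$ we keep only the atoms of the cell at hand. We also drop the continuity of the wave function across the faces. These steps lower all levels and leave a direct sum, over the occupations, of sums of the operators (\ref{HB}). There are at most $(C\rho\ell^3)^{2V/\ell^3}$ sets of occupations. Their entropy per volume, $O(\ell^{-3}\ln\rho)$, vanishes, which is why the cells must grow with $\rho$.

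The lower bound in Eq.~(\ref{Bulk}) follows at once with ${\bf X}=0$. Indeed, let $\mu n-P$ be any straight line below $\bar f$. Equations~(\ref{Crude}) and (\ref{Cell}) and compactness give $F[H_B]/\ell^3\ge\mu n-P-o(1)$, uniformly in $n_1$ and $n_2$. We sum over the cells and optimize the line.

For a finite droplet we must also recover the gradient energy, which the decoupling of the cells has discarded. We shall prove that for every weakly continuous function $Y(\nu_1,\nu_2)$
\begin{equation}\label{Lower}
\liminf_{\rho\to\infty}\varepsilon^3F[H+\varepsilon^{-3}Y]\ge\min({\cal F}_T+Y),
\end{equation}
where on the right $Y$ is evaluated at $\nu_s=x_s\phi^2$. Two facts about the kinetic energy are needed.

The first fact excludes fine mixtures of liquid and vapor. Take two adjacent cells holding $M_{sB}+M_{sB'}=M'$ atoms of species $s$. The difference $M_{sB}-M_{sB'}$ is a one-body operator whose symbol is $\pm1$ and has zero mean on $B\cup B'$. Separating the constant orbital of $B\cup B'$, as in Eq.~(\ref{Expand}), gives $(M_{sB}-M_{sB'})^2\le9M'(N_++1)$. Here $N_+$ is at most $C\ell^2$ times the Neumann kinetic energy in $B\cup B'$. Dividing by $M'$ and summing over adjacent pairs we obtain
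\begin{equation}\label{Sigma}
\Sigma\equiv\frac{\varepsilon^3}{\ell^2}\sum_s\sum_{\langle BB'\rangle}\bigl(\sqrt{M_{sB}}-\sqrt{M_{sB'}}\bigr)^2\le C\varepsilon^3K+o(1).
\end{equation}
The quantity $\Sigma$ is the lattice version of $\sum_s\int|\nabla\phi_s|^2$ for the step functions $\phi_s=\sqrt{n_s}$ of the coordinate $\varepsilon{\bf r}$. By the Kolmogorov-Riesz criterion, a normalized sequence with bounded $\Sigma$ has a subsequence converging in $L^2$ and almost everywhere. The limit satisfies $\sum_s\int|\nabla\phi_s|^2\le\liminf\Sigma$.

The second fact supplies the sharp coefficient. For a smooth periodic function $h$ an integration by parts gives
\begin{equation}\label{Tilt}
K=K_h+\varepsilon^{-3}I_h,\qquad I_h=\sum_s\frac1{2m_s}\int(\nabla^2h-|\nabla h|^2)\,d\nu_s,
\end{equation}
where $K_h$ is the kinetic term of Eq.~(\ref{HB}), extended over the whole cube, with ${\bf X}=\nabla_{\bf r}h(\varepsilon{\bf r})$. The Donsker-Varadhan formula \cite{DV} states that $\sup_h\int(\nabla^2h-|\nabla h|^2)\phi^2=\int|\nabla\phi|^2$ for $\phi\ge0$. Hence $\sup_hI_h=\int|\nabla\phi|^2/2m_*$ when $\nu_s=x_s\phi^2$.

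The best $h$ depends on the configuration of the atoms. We therefore take a sequence $h_1=0,h_2,\dots$ dense in $C^2$, fix $J$ and $0<\theta<1$, and put $I^J=\max_{j\le J}I_{h_j}\ge0$. We choose smooth functions $\xi_j$ of $(I_{h_1},\dots,I_{h_J})$ such that $\sum_j\xi_j^2=1$ and $I_{h_j}\ge I^J-\theta$ wherever $\xi_j\ne0$. Since $|\nabla_iI_h|\le C\varepsilon^6$, the last term in the localization identity
\[
K=\sum_j\xi_jK\xi_j-\sum_{i,j}\frac{|\nabla_i\xi_j|^2}{2m_{s(i)}}
\]
is $O(\varepsilon^7)$. We use Eq.~(\ref{Sigma}) for $\theta K$. We localize the remaining $(1-\theta)K$ and use Eq.~(\ref{Tilt}) with $h=h_j$ in the $j$-th term. Up to $o(\varepsilon^{-3})$ this bounds $H'+\varepsilon^{-3}Y$ from below by $\sum_j\xi_jH_j\xi_j$, where
\[
H_j=(1-\theta)K_{h_j}+\int\frac{Q^2}{2\rho}+\int\frac{\gamma D^2}{2\rho^2}+\varepsilon^{-3}\bigl[(1-\theta)I^J-\theta+c\theta\Sigma+Y\bigr].
\]
The map $\Psi\mapsto(\xi_j\Psi)_j$ is an isometry. By the min-max principle the partition function of $\sum_j\xi_jH_j\xi_j$ is therefore at most $\sum_j{\rm Tr}\,e^{-H_j/T}$. By uniform continuity, $I^J$ and $Y$ may be evaluated on the cell-averaged densities with an error $o(1)$. Decoupling the cells as before, we arrive at
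\begin{equation}\label{Discrete}
\varepsilon^3F[H'+\varepsilon^{-3}Y]\ge\min\Bigl\{\varepsilon^3\sum_BF[H_B]+(1-\theta)I^J-\theta+c\theta\Sigma+Y\Bigr\}-o(1).
\end{equation}
The minimum is over $j$ and the occupations, and $H_B$ has the masses $m_s/(1-\theta)$.

Consider a subsequence on which the right side of Eq.~(\ref{Discrete}) is bounded above. By Eq.~(\ref{Crude}), $\Sigma$ is bounded for the minimizing occupations, so that the $\phi_s$ converge along a further subsequence. Fatou's lemma and Eqs.~(\ref{Crude}) and (\ref{Cell}) force the limit to be locked, $\phi_s^2=x_s\phi^2$ with $\int\phi^2={\cal N}$. They also bound the lower limit from below by
\[
\int\bar f(\phi^2)+(1-\theta)I^J-\theta+c\theta\int|\nabla\phi|^2+Y,
\]
with the modified masses in $\bar f$. Now let $J\to\infty$. The term with $c\theta$ keeps $\phi$ in a compact subset of $L^2$, and each $I^J$ is continuous and increases with $J$. At a limit point we may thus replace $I^J$ by $\int|\nabla\phi|^2/2m_*$. This term provides the compactness needed to let $\theta\to0$, since $\bar f$ is bounded below and continuous in the masses. Equation~(\ref{Lower}) is proved.

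We turn to the upper bound, for which we use the Gibbs principle $F\le\langle H\rangle-TS$. Let $\phi\ge0$ be smooth and normalized. Such functions suffice, because ${\cal F}_T$ is continuous in $H^1$. This time we tile the cube with cells of a large size $\ell$ which stays bounded as $\rho\to\infty$. In each cell we take the Fock-space Gibbs state of
\[
K+\frac12\int_{{\mathbb R}^3}(u*\Phi_B)^2,\qquad\Phi_B=1_B\sum_se_s\sqrt{x_s}\,\phi_B(\psi_s+\psi_s^\dagger),
\]
with Dirichlet boundary conditions. Here $\phi_B$ is the value of $\phi(\varepsilon{\bf r})$ at the center of $B$. Equation~(\ref{Det}) applies again, and now $W\le\hat v+W'$, where $W'$ comes from the points ${\bf r}$ within a distance $b$ of the boundary. Each such point contributes at most $C$ to ${\rm Tr}\,W'\coth(t_s/2T)$, because $\coth y\le1+1/y$ and the Dirichlet Green's function lies below the Coulomb one. The free energy of the cell is therefore at most $\ell^3{\cal B}_T(x_1\phi_B^2,x_2\phi_B^2)+o(\ell^3)$. The state is Gaussian with zero mean and bounded $\langle K\rangle$, so the first two moments of its atom number are bounded by a constant depending on $\ell$.

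The trial state is the product of these states, displaced by $\psi_s\to\psi_s+z_s\sqrt{\rho x_s}\,\phi(\varepsilon{\bf r})$. We choose $z_s=1+O(\varepsilon^2)$ so that the mean atom numbers are $N_s-\Delta N$ with $\Delta N=\varepsilon^{-11/4}$. The displacement leaves the entropy unchanged and adds $\varepsilon^{-3}[\int|\nabla\phi|^2/2m_*+o(1)]$ to the kinetic energy. Since $e_1x_1+e_2x_2=0$, we have in mean square, uniformly in ${\bf r}$,
\[
Q=\sqrt\rho\,\sum_Bu*\Phi_B+O(1),\qquad D=\rho\phi^2(\varepsilon{\bf r})+O(\sqrt\rho).
\]
Different $\Phi_B$ are uncorrelated. Inserting this into Eq.~(\ref{Squares}) gives
\begin{equation}\label{Upper}
\varepsilon^3(\langle H'\rangle-TS)\le\int\Bigl[\frac{|\nabla\phi|^2}{2m_*}+\bar f(\phi^2)\Bigr]+o(1),
\end{equation}
where first $\rho\to\infty$ and then $\ell\to\infty$.

It remains to fix the atom numbers. Erasing the coherence between the sectors $(N_1',N_2')$ keeps the energy and does not lower the entropy. The distribution over the sectors has entropy $O(\ln\rho)$. Hence $\langle H'\rangle-TS$ is at least the average of the canonical free energies $F'(N_1',N_2')$ of $H'$, minus $O(\ln\rho)$. The variances of $N_s'$ are $O(\varepsilon^{-5})$, so $0\le N_s-N_s'\le2\Delta N$ except with probability $O(\varepsilon^{1/2})$. In the exceptional sectors we use $F'\ge F[K]\ge-CV$. In the others we add the missing atoms one at a time. By the Feynman-Kac formula every permutation contributes a nonnegative term to the partition function. Keeping only the permutations which fix the new atom raises the free energy by a term $T\ln(N_s'+1)$ and makes this atom distinguishable. We then place it in the constant orbital, at an energy cost $O(1)$. The total cost is $O(\Delta N\ln\rho)=o(\varepsilon^{-3})$. Together with Eq.~(\ref{Lower}) for $Y=0$ this proves Eq.~(\ref{Main}).

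All errors in this construction are uniform per volume. To obtain the upper bound in Eq.~(\ref{Bulk}), we let $\phi^2$ take, on two slabs, the two constant values which realize $f_T^{**}(n)$. We join them smoothly across layers of thickness $1/\varepsilon$ and take $\Delta N=V^{2/3}$. The costs of the layers and of the added atoms are then $o(V)$ at fixed $\rho$.

The remaining assertions follow quickly. Since $F$ is decreasing and concave in $T$, we have $F(T)\le F(0)\le2F(T)-F(2T)$. Also $0\le f_T-f_{T'}\le p_{T'}-p_T$ for $T<T'$, because the entropy of an oscillator decreases with its frequency. These inequalities extend Eqs.~(\ref{Main}), (\ref{Bulk}), and (\ref{Lower}) to $T=0$ and to convergent sequences of temperatures. Next, let $d$ be the distance of $(\nu_1,\nu_2)$ from the minimizing profiles and take $Y=-\lambda d$. The Gibbs principle gives $F[H+\varepsilon^{-3}Y]\le F[H]+\varepsilon^{-3}\langle Y\rangle$. By Eqs.~(\ref{Main}) and (\ref{Lower}), $\limsup\langle d\rangle\le d(\phi_\lambda)$, where $\phi_\lambda$ minimizes ${\cal F}_T-\lambda d$. By compactness $d(\phi_\lambda)\to0$ as $\lambda\to0$. This completes the proof.

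Let us now examine the equation of state. Subtracting and adding the first two terms of the logarithm in Eq.~(\ref{B}) at $T=0$, we find
\begin{equation}\label{Split}
f_T=-p_T+\frac\delta2n^2+\Lambda(n)+\Theta(n),\qquad
\Lambda=\frac12\int\frac{d\omega}{2\pi}\int_k\int_0^{\hat v\chi}\frac{y^2\,dy}{1+y},
\end{equation}
where $\Theta=p_T+T\sum_\pm\int_k\ln(1-e^{-E_\pm/T})$. The function $T\ln(1-e^{-\sqrt y/T})$ is increasing and concave in $y$, and the matrix whose eigenvalues are $E_\pm^2$ grows linearly with $n$. The integrand of $\Theta$ is therefore increasing and concave in $n$, and
\begin{equation}\label{Theta}
0\le\Theta\le\alpha_Tn,\qquad\alpha_T=\lim_{n\to0}\frac\Theta n=\sum_se_s^2x_s\int_k\frac{\hat v}{e^{t_s/T}-1}\le CT^{3/2}.
\end{equation}

The dependence on the shape of the potential disappears when we shrink the range, $b\to0$, by rescaling $u$ at fixed $\delta$. Then $\hat v\to1$, and by dominated convergence $\Theta$ tends to its value for $\hat v=1$ and $\Lambda\to\kappa n^{5/2}$. This limit of $\Lambda$ is the LHY integral of Ref.~\cite{Petrov} at $g_{12}^2=g_{11}g_{22}$. For equal masses $\kappa=8m^{3/2}\bar g^{5/2}/15\pi^2$. The ratio $\Lambda/n^2$ increases with $n$, so $f_T\ge n^2-C$ uniformly for small $b$. The difference between $f_T$ and its limit is $o(1)(1+n^3)$. Since $H^1\subset L^6$, the minima and minimizers in Eq.~(\ref{Main}) converge, as does the convex envelope. We obtain the universal function
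\begin{equation}\label{Universal}
f_T(n)=\frac\delta2n^2+\kappa n^{5/2}+T\sum_\pm\int_k\ln(1-e^{-E_\pm/T}),
\end{equation}
with $E_\pm$ taken at $\hat v=1$. For $T=0$ and $\delta<0$ the saturation density is $n_0=(\delta/3\kappa)^2$, and rescaling turns ${\cal F}_0$ into Petrov's functional $\int(|\nabla\phi|^2/2-3\phi^4/2+\phi^5)$. For $T>0$, Eq.~(\ref{Universal}) settles how the lower branch has to be treated. On this temperature scale it acts as a free particle; for equal masses $E_-=k^2/2m$. A gapped branch would give a different free energy already at this order.

The liquid survives at every $T>0$, both for finite $b$ and for the limit (\ref{Universal}). To see this, take $n$ small and $k\le\sqrt n$. With $y=\hat v\chi|_{\omega=0}\ge c$, the integrand of $\Theta$ lies below its tangent at $n=0$ by $(T/2)[y-\ln(1+y)]+O(n)\ge cT$. For all other $k$ it does not exceed this tangent. Hence $\Theta\le\alpha_Tn-cTn^{3/2}$, whereas $f_0=O(n^2)$. The function $(f_T+p_T)/n$ thus starts at $\alpha_T$, dips below this value, and diverges at large $n$. It has a minimum $\mu_c<\alpha_T$ at some $n_*>0$. At $T=0$ the same conclusion holds for $\delta<0$. Consequently
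\begin{equation}\label{Plateau}
f_T^{**}(n)=\mu_cn-p_T\qquad\text{for }0<n\le n_* .
\end{equation}
This is a Maxwell plateau at pressure $p_T$ between the liquid and a vapor whose density is negligible on the scale $\rho$. There is no conflict with the loss of the zero-pressure state found in Refs.~\cite{Ota,Wang}, since the liquid is now held by its vapor.

Finite systems do form droplets of this liquid. For ${\cal N}\ge1$ and $L^3\ge C{\cal N}$, a flat-top trial function gives $\min{\cal F}_T+p_TL^3\le\mu_c{\cal N}+C{\cal N}^{2/3}$. Therefore, in a minimizer, all but a fraction $O({\cal N}^{-1/3})$ of the atoms sit at densities within any prescribed distance of a minimum of $(f_T+p_T)/n$.

The vapor also compresses the liquid. Consider Eq.~(\ref{Universal}) for equal masses, $\delta<0$, and low $T$. By Eq.~(\ref{Theta}), $n_*$ is close to $n_0$. There $\Theta=p_T/2+O(T^4)$ and $\Theta'=O(T^4)$, the corrections coming from the phonons $E_+$. The condition for the minimum becomes $nf_0'-f_0=p_T/2+O(T^4)$. The left side vanishes at $n_0$ with slope $|\delta|n_0/4$, so that
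\begin{equation}\label{Shift}
\frac{n_*}{n_0}=1+\frac{5\sqrt\pi\,\zeta(5/2)}{4\sqrt2}\Bigl(\frac{T}{\bar gn_0}\Bigr)^{5/2}+O(T^4).
\end{equation}
The sign is opposite to that of the zero-pressure branch \cite{Wang}.

Reference~\cite{Petrov} predicts that a droplet evaporates to zero temperature if its size lies in a finite window. Equation~(\ref{Main}) gives an equilibrium counterpart with no upper limit on the size. Fix $b$, $\delta<0$, and ${\cal N}$, and let the system have a mean energy $\rho^{3/2}{\cal E}$ above that of its ground state, with ${\cal E}$ independent of $L$. The state of maximal entropy is then a Gibbs state. For $T\le1\le L$ we have $|\min{\cal F}_T+p_TL^3|\le C$. The lower bound follows from $f_T+p_T\ge-v(0)\bar gn/2$, and the upper one from a constant $\phi$. Concavity in $T$ gives $\langle H\rangle\ge2F(T/2)-F(T)$, whence
\[
\liminf_{\rho\to\infty}\rho^{-3/2}\langle H\rangle\ge(1-2^{-3/2})p_TL^3-C.
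\]
The energy increases with $T$. For large $L$ the temperature and, by Eq.~(\ref{Theta}), every limiting profile therefore satisfy
\begin{equation}\label{Cooling}
\limsup_{\rho\to\infty}T\le CL^{-6/5},\qquad{\cal F}_0[\phi]\le\min{\cal F}_0+CL^{-9/5}.
\end{equation}
Whatever the initial energy, the vapor takes it away and leaves a profile which asymptotically minimizes the zero-temperature functional. This is a droplet whenever the free-space minimum is negative.

Let us finally comment on experiments and on the limits of the result. For the $^{39}$K example of Ref.~\cite{Petrov} the temperature unit $\bar gn_0$ is about $0.37\,\mu$K, while the energy scale of the collective modes is about $3$\,nK. The range of temperatures described here is thus the usual one for cold gases. The leading term in Eq.~(\ref{Shift}) amounts to about $1.5\%$ at $50$\,nK. Our proof, however, covers only soft potentials, as in Ref.~\cite{GS}. The limit $\rho\to\infty$ precedes $b\to0$, so that many atoms lie within the range of the potential, and applying Eq.~(\ref{Universal}) to real atoms assumes the usual low-energy universality. The plateau (\ref{Plateau}) is established in the limit, and we do not prove a singularity at finite $\rho$. The accuracy is not sufficient to resolve temperatures of the order of the collective frequencies, and the critical point found in Ref.~\cite{Spada} lies above the temperatures considered here. Phase coherence across the droplet and the time needed to reach the state (\ref{Cooling}) are not addressed.

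\end{document}
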